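# An elementary proof of the functional Breuer–Major theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nourdin and Nualart proved that the Breuer–Major central limit theorem holds in functional form when the subordinating function is in $L^p$ for some $p>2$. Their proof uses Malliavin calculus and Meyer's inequalities. We give a short proof from Newton's identity, the generating function of the Hermite polynomials and Markov's inequality. In a separate section, the same estimate gives a short proof of the recent extension to $p=2$.

## 1. Introduction

Let $(X_i)_{i\in\mathbb Z}$ be a centered stationary Gaussian sequence with covariance $\rho(j)=\mathbb E[X_0X_j]$ and $\rho(0)=1$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R$. We write $\|\cdot\|_p$ for the norms of both $L^p(\gamma)$ and $L^p(\Omega)$.

The Hermite polynomials are defined by $e^{tx-t^2/2}=\sum_q H_q(x)t^q/q!$. Every $f\in L^2(\gamma)$ has an expansion $f=\sum_q c_qH_q$, with $\|f\|_2^2=\sum_q q!\,c_q^2$. Its *Hermite rank* is the least $q$ such that $c_q\ne0$. Put
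$$S_n(f)=\sum_{i=0}^{n-1}f(X_i).$$

Fix $\varphi=\sum_{q\ge d}c_qH_q\in L^2(\gamma)$ of rank $d\geq1$, and assume that
$$K:=\sum_{j\in\mathbb Z}|\rho(j)|^d<\infty. \tag{1}$$
For $t\in[0,1]$, define the partial sum process and its linear interpolation by
$$Y_n(t)=\frac{S_{\lfloor nt\rfloor}(\varphi)}{\sqrt n},\qquad Z_n(t)=\frac1{\sqrt n}\int_0^{nt}\varphi(X_{\lfloor x\rfloor})\,dx .$$

Breuer and Major [BM] proved that the finite-dimensional distributions of $Y_n$ converge to those of $\sigma W$. Here $W$ is a standard Brownian motion and $\sigma^2=\sum_{q\ge d}q!\,c_q^2\sum_j\rho(j)^q$. The same holds for $Z_n$, since $\|Z_n(t)-Y_n(t)\|_2\le\|\varphi\|_2/\sqrt n$. Like Nourdin and Nualart, we take this classical result as known. Their theorem is the following.

**Theorem 1** ([NN, Theorems 1.1 and 1.2]). *Assume (1), and that $\varphi\in L^p(\gamma)$ for some $p>2$. Then $Y_n$ converges in law to $\sigma W$ in $\mathbf D([0,1])$ with the Skorohod topology, and $Z_n$ converges in law to $\sigma W$ in $\mathbf C([0,1])$ with the uniform topology.*

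### Known proofs

Chambers and Slud [CS] and Ben Hariz [BH02] obtained tightness under decay conditions on the coefficients $c_q$. The later results are as follows.

* Nourdin and Nualart [NN] write $S_n(\varphi)$ as a $d$-fold divergence. They use Meyer's inequalities to bound this divergence, and again in an induction establishing the Sobolev regularity of its integrand.
* Mansanarez, Poly and Zheng [MPZ] reach $p=2$ by martingale approximation and hypercontractivity. They need an additional non-determinism assumption, so their result does not contain Theorem 1.
* Milesis and Zheng [MZ] reach $p=2$ under (1) alone, by proving an $L^2$ maximal inequality. They use the diagram estimates of Bardet and Surgailis [BS], a mixed-rank refinement of them, a chaos decomposition of the squared truncation, hypercontractivity and a maximal lemma for adjacent blocks. For their $L^p$ estimates with $p>2$ they use Meyer's inequalities.
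* Ben Hariz [BH26] also reaches $p=2$ under (1) alone. He combines truncation with a Rosenthal-type maximal inequality quoted from Ben Hariz and Bouzebda [BHB], and notes that this inequality gives the case $p>2$ directly.

### What is new

Our contribution is the proof. The obstacle to a direct computation of $\mathbb E S_n(f)^4$ is that repeated indices produce $f^2$ and $f^3$, which do not inherit the Hermite rank of $f$. Two observations make the computation short.

1. A deterministic inequality removes all terms with a repeated index before any expectation is taken (Lemma 2). The proof of Theorem 1 therefore never expands a power of $f$ and needs no mixed-rank estimate.
2. A term with four distinct indices is controlled by the two largest of its six correlations (Lemma 3). This bound can be summed at once, without classifying diagrams.

The whole proof is in Section 3. It uses no Malliavin calculus, hypercontractivity or martingale theory, and it quotes no diagram estimate or Rosenthal-type inequality.

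Several ingredients have precedents. Inequalities like Lemma 2 are used in harmonic analysis to exploit "superorthogonality" [GPRY]. Off-diagonal moment bounds for weakly correlated Gaussian variables go back to Taqqu [Ta]; see also [BS]. Splitting into residue classes and rank-preserving truncation are known devices, for which see [MZ] and the references there.

## 2. Standard facts

Constants $C$ depend only on $d$ and $\rho$, and may change from line to line. Put $K_n=\sum_{|j|<n}|\rho(j)|^d$, so that $1\le K_n\le K$.

**Variance.** We have $\mathbb E[H_q(X_i)H_{q'}(X_j)]=\mathbf 1_{q=q'}\,q!\,\rho(i-j)^q$ and $|\rho|\le1$. Hence, if $f\in L^2(\gamma)$ has rank at least $d$,
$$\|S_n(f)\|_2^2\le\|f\|_2^2\sum_{0\le i,j<n}|\rho(i-j)|^d\le nK_n\|f\|_2^2. \tag{2}$$

**Projection.** For $f=\sum_q c_qH_q$, let $\Pi f=\sum_{q<d}c_qH_q$ and $Tf=f-\Pi f$. Then $Tf$ has rank at least $d$. By orthogonality and the bound $|c_q|\le\|f\|_2\le\|f\|_4$,
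$$\|Tf\|_2\le\|f\|_2,\qquad \|Tf\|_4\le C\|f\|_4. \tag{3}$$

**Density.** Polynomials are dense in $L^4(\gamma)$ [NP, Section 1.1]. Applying $T$ shows that each $f\in L^4(\gamma)$ of rank at least $d$ is an $L^4$ limit of polynomials of rank at least $d$.

**Kolmogorov's criterion** [Bi, Theorem 12.3]. Let $Z_n$ be continuous processes with $Z_n(0)=0$. Suppose there are $\nu>2$ and $B<\infty$ such that $\|Z_n(t)-Z_n(s)\|_\nu\le B|t-s|^{1/2}$ for all $n,s,t$. Then $(Z_n)$ is tight in $\mathbf C([0,1])$.

## 3. Proof of Theorem 1

### Step 1. Removing repeated indices

**Lemma 2.** *For any finite family of real numbers $(x_i)$,*
$$\Big(\sum_i x_i\Big)^4\le 2\sum_{i_1,i_2,i_3,i_4\text{ distinct}}x_{i_1}x_{i_2}x_{i_3}x_{i_4}+114\Big(\sum_i x_i^2\Big)^2 .$$

*Proof.* Let $D$ be the sum over ordered quadruples of distinct indices, and let $P_j=\sum_i x_i^j$. Newton's identity reads
$$D=P_1^4-6P_1^2P_2+3P_2^2+8P_1P_3-6P_4.$$
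We have $P_4\le P_2^2$ and $2|P_1P_3|\le2|P_1|P_2^{3/2}\le P_1^2P_2+P_2^2$. Therefore
$$P_1^4\le D+10P_1^2P_2+7P_2^2\le D+\tfrac12P_1^4+57P_2^2. \qquad\blacksquare$$

### Step 2. Four distinct indices

**Lemma 3.** *Let $(G_1,G_2,G_3,G_4)$ be a centered Gaussian vector with unit variances. For each of the six pairs $e=\{a,b\}$, let $r_e=\mathbb E[G_aG_b]$, and assume that $|r_e|\le 1/6$. If $f\in L^4(\gamma)$ has rank at least $d$, then*
$$\Big|\mathbb E\prod_{a=1}^4 f(G_a)\Big|\le 64\cdot 36^d\,\|f\|_2^4\,\max_{e\ne e'}|r_er_{e'}|^d .$$

*Proof.* By Hölder's inequality, both sides are continuous in $f\in L^4(\gamma)$. By density and homogeneity, we may assume that $f=\sum_q c_qH_q$ is a polynomial with $\|f\|_2=1$.

Comparing Taylor coefficients in
$$\mathbb E\prod_a e^{t_aG_a-t_a^2/2}=\prod_{e=\{a,b\}}e^{r_et_at_b}$$
gives the classical expansion
$$\mathbb E\prod_a f(G_a)=\sum_{k} b_k\prod_e r_e^{k_e},\qquad b_k=\frac{\prod_a q_a!\,c_{q_a}}{\prod_e k_e!}. \tag{4}$$
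Here $k=(k_e)$ ranges over $\{0,1,2,\dots\}^6$ and $q_a=\sum_{e\ni a}k_e$. Write $|k|=\sum_e k_e=\frac12\sum_a q_a$.

We have $q!\,|c_q|\le\sqrt{q!}$ because $\|f\|_2=1$. Also $q_a!\le3^{q_a}\prod_{e\ni a}k_e!$ by the multinomial theorem. Since each pair $e$ contains two points $a$, it follows that $|b_k|\le3^{|k|}$.

Let $\alpha\ge\beta$ be the two largest of the six numbers $6|r_e|$. After relabelling, $\alpha=6|r_{\{1,2\}}|$. If $b_k\ne0$, then every $q_a$ is at least $d$, so
$$|k|\ge 2d\qquad\text{and}\qquad |k|-k_{\{1,2\}}\ge q_3\ge d.$$
Thus $\prod_e(6|r_e|)^{k_e}$ is a product of at least $2d$ factors. All of them are at most $\alpha\le1$, and at least $d$ of them are at most $\beta$. The product is therefore at most $(\alpha\beta)^d$, and (4) is bounded in absolute value by
$$(\alpha\beta)^d\sum_k 3^{|k|}6^{-|k|}=64\,(\alpha\beta)^d. \qquad\blacksquare$$

### Step 3. The fourth moment

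The next estimate holds for every $d\geq 1$ as soon as $\rho(j)\to0$, and in particular under (1).

**Proposition 4.** *If $f\in L^4(\gamma)$ has rank at least $d$, then*
$$\mathbb E\,S_n(f)^4\le C\,(nK_n)^2\|f\|_2^4+C\,\|S_n(f^2)\|_2^2. \tag{5}$$
*In particular,*
$$\|S_n(f)\|_4\le C\sqrt{nK_n}\,\|f\|_4. \tag{6}$$

*Proof.* Choose $m$ such that $|\rho(j)|\le1/6$ for $|j|\ge m$, and split $\{0,\dots,n-1\}$ into residue classes modulo $m$. For each class $I$, Lemmas 2 and 3 give
$$\mathbb E\Big(\sum_{i\in I}f(X_i)\Big)^4\le C\|f\|_2^4\sum_{e\ne e'}\ \sum_{i_1,\dots,i_4\in I}|r_er_{e'}|^d+114\,\|S_n(f^2)\|_2^2,$$
where $r_{\{a,b\}}=\rho(i_a-i_b)$.

The inner sum is at most $K_n^2n^2$. To see this, sum first over an index $i_a$ with $a\in e'\setminus e$, which gives a factor of at most $K_n$. Then sum over an index $i_b$ with $b\in e$, which gives another. The two remaining indices give at most $n^2$.

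Adding the $m$ classes by Minkowski's inequality proves (5). Then (6) follows from $\|S_n(f^2)\|_2\le n\|f\|_4^2$. $\blacksquare$

### Step 4. Truncation and tightness

We may assume that $2<p\le4$. For $\lambda>0$, put $u=\varphi\mathbf 1_{\{|\varphi|\le\lambda\}}$ and $v=\varphi-u$. Then $\varphi=T\varphi=Tu+Tv$. Apply Markov's inequality, using (6) for $Tu$ and (2) for $Tv$. With (3), this gives
$$\mathbb P\big(|S_n(\varphi)|>2\lambda\sqrt n\big)\le C\,\frac{\|u\|_4^4}{\lambda^4}+C\,\frac{\|v\|_2^2}{\lambda^2}\le C\,\frac{\|\varphi\|_p^p}{\lambda^p},$$
because $u^4\le\lambda^{4-p}|\varphi|^p$ and $v^2\le\lambda^{2-p}|\varphi|^p$. Fix $\nu\in(2,p)$. Integrating this tail bound, we obtain $A<\infty$ such that
$$\|S_n(\varphi)\|_\nu\le A\sqrt n\qquad\text{for all }n\ge1. \tag{7}$$

An interval $[ns,nt]$ splits into at most three pieces, each of which either has integer endpoints or lies in some $[i,i+1]$. The integral of $\varphi(X_{\lfloor x\rfloor})$ over a piece of length $\ell$ has $L^\nu$ norm at most $A\sqrt\ell$. In the first case this follows from (7) and stationarity. In the second it follows from (7) with $n=1$ and from $\ell\le\sqrt\ell$. Hence
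$$\|Z_n(t)-Z_n(s)\|_\nu\le3A\,|t-s|^{1/2}.$$
By Kolmogorov's criterion, $(Z_n)$ is tight. Its finite-dimensional distributions converge, so $Z_n$ converges in law to $\sigma W$ in $\mathbf C([0,1])$.

Finally,
$$\mathbb E\sup_{t\in[0,1]}|Y_n(t)-Z_n(t)|^p\le n^{-p/2}\,\mathbb E\max_{0\le i<n}|\varphi(X_i)|^p\le n^{1-p/2}\|\varphi\|_p^p\longrightarrow0.$$
The Skorohod distance is at most the uniform distance, so $Y_n$ converges in law to $\sigma W$ in $\mathbf D([0,1])$. This proves Theorem 1. $\blacksquare$

**Remark (the critical case).** Suppose that (1) is replaced by $\rho(j)\to0$. Step 4 then gives (7) with $\sqrt{nK_n}$ in place of $\sqrt n$. Since $K_n$ is nondecreasing, $Z_n/\sqrt{K_n}$ and $Y_n/\sqrt{K_n}$ are tight. For fractional Gaussian noise with Hurst index $1-\frac1{2d}$, we have $K_n=O(\log n)$. This recovers the tightness in [NN, Theorem 5.1].

## 4. Complement: finite variance

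This section is not needed for Theorem 1. It shows that (5) also leads quickly to the stationary case of the maximal inequality of [MZ], and hence to the finite-variance theorem of [MZ, BH26]. We use bisection as in [Mo], with a truncation level that depends on the scale as in bracketing arguments [Os]. Write $M_n(f)=\max_{k\le n}|S_k(f)|$.

**Theorem 5** ([MZ, BH26]). *Under (1), every $f\in L^2(\gamma)$ of rank at least $d$ satisfies*
$$\|M_n(f)\|_2\le C\sqrt n\,\|f\|_2. \tag{8}$$
*Consequently, Theorem 1 also holds with $p=2$.*

*Proof.* **Three moment bounds.** For $h\in L^2(\gamma)$ of any rank, we claim that
$$\|S_n(\Pi h)\|_4\le C\big(n\|h\|_1+\sqrt n\,\|h\|_2\big). \tag{9}$$
Write $\Pi h=\sum_{q<d}a_qH_q$. The constant term contributes $n|a_0|\le n\|h\|_1$. For $1\le q<d$, use (6) with $1$ in place of $d$, and then Hölder's inequality:
$$\|S_n(H_q)\|_4\le C\Big(n\sum_{|j|<n}|\rho(j)|\Big)^{1/2}\le Cn^{1-1/(2d)}.$$
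Hölder's inequality also gives
$$|a_q|\le\int|hH_q|\,d\gamma\le\|h\|_1^{1-1/d}\,\|h\|_2^{1/d}\,\|H_q\|_{2d}.$$
So the $q$th term contributes at most $C(n\|h\|_1)^{1-1/d}(\sqrt n\,\|h\|_2)^{1/d}$. This proves (9).

Adding the bound (2) for $Th$, we get
$$\|S_n(h)\|_2\le C\big(n\|h\|_1+\sqrt n\,\|h\|_2\big). \tag{10}$$
For $h\in L^4(\gamma)$, apply (5) to $Th$ and (10) to $(Th)^2$. With (3), this gives
$$\|S_n(Th)\|_4\le C\big(\sqrt n\,\|h\|_2+n^{1/4}\|h\|_4\big). \tag{11}$$

**Bisection.** Assume that $\|f\|_2=1$, and put
$$u_n=f\mathbf 1_{\{f^2\le n\}},\qquad v_n=f-u_n,\qquad w_n=|u_{2n}-u_n|.$$
All three functions have $L^2$ norm at most $1$. The functions $v_n$ and $w_n$ have $L^1$ norm at most $n^{-1/2}$. The functions $u_n$ and $w_n$ have $L^4$ norm at most $(2n)^{1/4}$.

Since $\Pi f=0$, we have $u_n=Tu_n-\Pi v_n$. Also $w_n=Tw_n+\Pi w_n$. Hence (9)–(11) give
$$\|S_n(u_n)\|_4+\|S_{2n}(w_n)\|_4+\|S_n(|v_n|)\|_2\le C\sqrt n. \tag{12}$$

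Let $M_n'$ be defined like $M_n$, but for the shifted sequence $(X_{n+i})$. Then
$$M_{2n}(u_{2n})\le\max\{M_n(u_n),M_n'(u_n)\}+|S_n(u_n)|+S_{2n}(w_n).$$
By stationarity, the maximum on the right has $L^4$ norm at most $2^{1/4}\|M_n(u_n)\|_4$. So by (12), the numbers $\mu_n=\|M_n(u_n)\|_4/\sqrt n$ satisfy
$$\mu_1\le1,\qquad \mu_{2n}\le2^{-1/4}\mu_n+C.$$
They are therefore bounded along powers of two. Since $M_n(f)\le M_n(u_n)+S_n(|v_n|)$, another use of (12) proves (8) when $n$ is a power of two. The general case follows because $M_n(f)$ is nondecreasing in $n$.

**Convergence.** For $L\ge d$, Theorem 1 applies to the polynomial $\varphi_L=\sum_{q=d}^Lc_qH_q$. Its limiting variance $\sigma_L^2$ satisfies $|\sigma^2-\sigma_L^2|\le K\|\varphi-\varphi_L\|_2^2\to0$.

By (8), the uniform distance between the processes built from $\varphi$ and from $\varphi_L$ has $L^2$ norm at most $C\|\varphi-\varphi_L\|_2$. This holds for both $Y_n$ and $Z_n$, and the bound tends to $0$ as $L\to\infty$, uniformly in $n$. Convergence in law is preserved under such approximation [Bi, Theorem 4.2], which completes the proof. $\blacksquare$
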